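# Gauge Coupling Unification at One Loop in Compact F-theory GUT Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $SU(5)$ F-theory GUTs broken by hypercharge flux, the three tree-level gauge couplings obey one linear relation. We compute the scale at which this relation holds in a compact model, including all Kaluza-Klein towers and the exchange of closed strings. The cutoff cancels, and the unknown internal metric survives only in the matter kinetic terms. The result is a closed formula involving one algebraic function of the complex structure moduli, which we evaluate for cubic surfaces.

## I. Introduction

The gauge couplings of the MSSM meet at $M_X\simeq2.1\cdot10^{16}$ GeV. In a field theory GUT this scale can be computed from the heavy spectrum. In F-theory, $SU(5)$ lives on a del Pezzo surface $S$ in a threefold base $B$, and it is broken by a hypercharge flux that is homologically trivial in $B$ [1,2,3]. The heavy spectrum then consists of infinite towers, and their contribution diverges.

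Blumenhagen [4] showed that the flux splits the tree-level couplings but preserves

$$\frac1{\alpha_Y}=\frac1{\alpha_w}+\frac{2}{3\alpha_s}.\tag{1}$$

He also showed that Higgs triplets of any mass respect (1), so that this relation still defines $M_X$. He neglected Kaluza-Klein thresholds and identified $M_X$ with the string scale.

Those thresholds violate (1). Donagi and Wijnholt [2] expressed them as holomorphic torsions, found a logarithmic divergence and a metric anomaly, and evaluated toy models such as $\mathbb P^1\times\mathbb P^1$ (see also [5]). Conlon and Palti [6] argued that closed strings cut off the divergence at a winding scale, whose prefactor they could not determine. Later work extended the tree-level terms [7], treated the finite thresholds as free parameters [8], or estimated the cutoff [9]. The complex structure dependent threshold is still listed as unknown in the recent analysis [10].

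In this letter we compute the full correction to (1) at large volume. We find that (1) holds at

$$\boxed{\left(\frac{M_X}{M_{pl}}\right)^{12}=\pi^6\,\alpha_X^4\,e^{2K}\,|\mathcal A|^2\,\zeta,\qquad \zeta=\frac{(\det Z_Q)^2}{\det Z_u\,\det Z_e}.}\tag{2}$$

Here $K$ is the Kähler potential and $Z_{Q,u,e}$ are the kinetic matrices of $Q,u^c,e^c$. The function $\mathcal A$, given in (22), depends only on holomorphic data. The derivation rests on two standard physical inputs, stated as (A) and (B) below. Given these, the remaining steps are exact evaluations.

## II. Gauge couplings in compact F-theory GUTs

Consider an $SU(5)$ Tate model on $S=\{z=0\}\subset B$. We take $B$ smooth and rationally connected with $b_3(B)=0$, and assume that hypercharge is the only massless abelian gauge field. The $\mathbf{10}$ lives on $\Sigma=S\cap\{a_1=0\}$, which we take smooth and connected. The $\bar{\mathbf 5}$ curves are arbitrary.

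We use the Einstein frame with $2\pi\sqrt{\alpha'}=1$ and write $\mathcal V={\rm Vol}(B)$. Then $M_{pl}^2=4\pi\mathcal V$ and $\alpha_X^{-1}={\rm Vol}(S)$.

The internal flux is $2\pi f\cdot\frac65Y$, where $f$ is the Chern form of a line bundle $L$. It satisfies $f\wedge J=0$ and $\int_Sf^2=-2$, and its class is trivial in $B$. In particular $c_1(L)$ is a root.

Every root except $\pm(H-E_1-E_2-E_3)$ on ${\rm dP}_3$, which we leave aside, is a difference of two conic classes, as in $E_1-E_2=(H-E_2)-(H-E_1)$. Hence $L$ is the pull-back of $\mathcal O(1,-1)$ under a blow-down

$$(x,y):S\to\mathbb P^1\times\mathbb P^1 ,$$

and $L^{\pm1}$ have no cohomology. The fields $Q,u^c,e^c$ are sections of $N,\ NL^{-1},\ NL$ on $\Sigma$, with $\deg L|_\Sigma=0$. We assume that each has $n$ zero modes and no conjugate ones.

At one loop, in the $\overline{\rm DR}$ scheme, $M_X$ is defined by

$$\mathcal R(\mu)\equiv2\pi\Big(\frac1{\alpha_Y}-\frac1{\alpha_w}-\frac2{3\alpha_s}\Big)=12\log\frac{M_X}{\mu}.\tag{3}$$

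A representation enters $\mathcal R$ through the index $t=T_Y-T_w-\frac23T_s$:

$$\begin{array}{c|ccccccc}&(\mathbf3,\mathbf1)_{-1/3}&(\mathbf1,\mathbf2)_{1/2}&Q&u^c,\,e^c&(\mathbf3,\mathbf2)_{-5/6}&(\mathbf8,\mathbf1)_0&(\mathbf1,\mathbf3)_0\\\hline t&0&0&-2&1&2&-2&-2\end{array}\tag{4}$$

The entire towers on the $\bar{\mathbf5}$ curves therefore drop out. Our two inputs are the following.

**(A)** When all radii are of order $r\gg1$, the couplings follow from 8d super Yang-Mills theory on $S$, 6d hypermultiplets on the matter curves and IIB supergravity on $B$, together with local higher-derivative terms [1,2].

**(B)** The order $F^4$ interaction of parallel D7-branes is BPS saturated [11]. String oscillators cancel in the annulus, so it equals both the loop of the lightest stretched strings and the exchange of supergravity fields. It is corrected only by the back-reaction of the branes and by $D(-1)$ instantons.

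Since $\tau\to i\infty$ on $S$ away from the matter curves, (B) applies even in models with $E_6$ points. One string length from the brane, the instantons are of size $e^{2\pi i\tau}\sim r^{-5}$.

We now list the contributions to $\mathcal R$ that are not suppressed by powers of $r$.

*Local terms.* An operator with both 4d field strengths in one fundamental trace has the form ${\rm tr}\,[F^2{\rm diag}(a,a,a,b,b)]$. It acts like triplets and doublets, and so drops out. This is the mechanism of [4], and it does not need a constant coefficient. It therefore covers the varying dilaton, warping and the terms of [7].

Any other operator contains $({\rm tr}\,FY)^2$, and hence two powers of $f\sim r^{-2}$. On curves and at points such terms are suppressed. On $S$ only $t_8({\rm tr}F^2)^2$ survives, and its coefficient is fixed by (B).

*Bulk exchange.* Bulk fields are $SU(5)$ singlets, so each vertex must contain $F_Y$ and $f$. At two-derivative order the only such vertex is $C_4\wedge{\rm tr}F\wedge F$, because the stress tensor and ${\rm tr}F_{MN}F^{MN}$ have no term bilinear in $F_Y$ and $f$. Other vertices, and mixing through background fluxes, cost powers of $1/r$.

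*Loops.* For a bundle $V$, let $\Delta_q$ be the operator $2(\bar\partial+\bar\partial^\dagger)^2$ on $(0,q)$-forms. Its torsion [12] is

$$\theta(V)=\sum_q(-1)^{q+1}q\,\log{\det}'\Delta_q .\tag{5}$$

A non-zero eigenvalue $m^2$ of $\Delta_0$ on $S$ is a massive vector multiplet and contributes $t\log(m^2/\Lambda^2)$. An eigenvalue of $\Delta_2$ on $S$, or of $\Delta_0$ on $\Sigma$, is a massive chiral pair and contributes the opposite [2]. By (4), only two combinations occur:

$$\Theta_S=\theta(L)+\theta(L^{-1})-2\theta(\mathcal O),\qquad\Theta_\Sigma=\theta(NL)+\theta(NL^{-1})-2\theta(N).$$

Altogether,

$$\mathcal R=12\log\frac\Lambda\mu+2\Theta_S(\Lambda)-\Theta_\Sigma(\Lambda)+\mathcal R_{cl}(\Lambda).\tag{6}$$

Here eigenvalues are measured in units of $\Lambda^2$, and $\mathcal R_{cl}$ is the sum of the $C_4$ exchange and the local term.

## III. Kaluza-Klein threshold

We use $ds^2=g_{i\bar j}dz^id\bar z^j$ and $dd^c=\frac i{2\pi}\partial\bar\partial$, and write $c_1=-dd^c\log\det g$ for the Chern form of $S$.

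The squared Quillen norm on the determinant of cohomology is the squared $L^2$ norm times $e^{-\theta}$. For our two combinations of bundles its logarithm is

$$q_S=-\Theta_S-2\log{\rm Vol}(S),\qquad q_\Sigma=-\Theta_\Sigma-\log\zeta .\tag{7}$$

The anomaly formula [13] gives the variation of $q$ as the integral of the transgression of ${\rm Td}\cdot{\rm ch}$. Since ${\rm ch}(L)+{\rm ch}(L^{-1})-2=f^2+\dots$, the relevant polynomial is $\frac12c_1f^2$ on $S$ and $f^2$ on $\Sigma$. If the metric on $L$ changes by $\delta\log h=u$, and the Kähler metric by $\delta\log\det g=\sigma$, then

$$2\,\delta q_S=\int_S\big(\sigma f^2+2u\,f\wedge c_1\big),\qquad\delta q_\Sigma=2\int_\Sigma uf .\tag{8}$$

The metrics on $N$ and on $\Sigma$ do not affect $q_\Sigma$. Rescaling $g\to\Lambda^2g$ gives $\Theta_S(\Lambda)=\Theta_S-4\log\Lambda$ and $\Theta_\Sigma(\Lambda)=\Theta_\Sigma$. The loops in (6) thus diverge as $4\log\Lambda$, in agreement with [2].

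To integrate (8) we use the integrals that define Deligne's pairing [14]. Let $s'$ and $s=(x/y)s'$ be the meromorphic sections of $L$ with divisors

$$C=\{x=0\}-\{y=0\},\qquad C'=\{x=\infty\}-\{y=\infty\}.$$

These cross at $p=(0,\infty)$ and $p'=(\infty,0)$, each time with multiplicity $-1$. We choose $x,y$ generically, so that $C$ and $C'$ avoid the blown-up points and are transverse to $\Sigma$, and $p,p'\notin\Sigma$. Put $v_p=\partial_x\wedge\partial_{1/y}$ and $v_{p'}=\partial_{1/x}\wedge\partial_y$. For a closed $(1,1)$-current $\omega$, define

$$I[\omega]=\int_S\log\|s\|^2\,f\wedge\omega+\int_C\log\|s'\|^2\,\omega ,\tag{9}$$

$$I_S=I[c_1]-\log\big(\|v_p\|^2\|v_{p'}\|^2\big),\qquad I_\Sigma=I[\delta_\Sigma].\tag{10}$$

We have $dd^c\log\|s\|^2=\delta_C-f$, and likewise for $s'$. Integration by parts then shows that a change of $h$ gives $\delta I[\omega]=2\int uf\wedge\omega$. A change of $g$ gives $\delta I[c_1]=\int\sigma f^2+\sigma(p)+\sigma(p')$.

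Comparing with (8), both $2q_S-I_S$ and $q_\Sigma-I_\Sigma$ are independent of all metrics. We may therefore evaluate them with convenient ones.

**The surface.** We use Bismut's blow-up theorem in the form given by Zhang [15]. Suppose that two hermitian bundles are isometrically isomorphic near a point, and that blowing up this point changes the Kähler metric only in that neighbourhood. Then both Quillen norms change by the same factor.

Choose $h$ flat near the blown-up points. The theorem shows that $q_S$ equals its value on $\mathbb P^1\times\mathbb P^1$. So does $I_S$, since $f$ vanishes near those points and $C$ avoids them.

It remains to take two unit spheres. On one sphere, $\mathcal O$ has eigenvalues $l(l+1)$ with multiplicity $2l+1$, and $\mathcal O(-1)$ has eigenvalues $l^2$ with multiplicity $2l$. Hence

$$\theta(\mathcal O)=\tfrac12-4\zeta_R'(-1),\qquad\theta(\mathcal O(-1))=-4\zeta_R'(-1).$$

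The product formula $\theta(V_1\boxtimes V_2)=\chi(V_1)\theta(V_2)+\chi(V_2)\theta(V_1)$ [12] gives $\Theta_S=-2$, so $2q_S=4-4\log16\pi^2$.

For the same metrics, $f\wedge c_1=0$, $\|s'\|^2=(1+|y|^2)/(1+|x|^2)$ and $\|v_p\|^2=\|v_{p'}\|^2=16$. This gives $I_S=4-2\log16$. Thus $2q_S-I_S=-8\log2\pi$, and for every $S$ and every metric

$$2\Theta_S=-I_S+8\log2\pi+4\log\alpha_X .\tag{11}$$

**The curve.** Choose the flat metric on $L|_\Sigma$, and $n$ generic points $w_j\in\Sigma$. Let $\xi$ and $\ell$ be the points of the Jacobian given by $NK_\Sigma^{-1/2}(-\sum w_j)$ and by $L|_\Sigma$, with $K_\Sigma^{1/2}$ the Riemann class. For $NL^k$ with zero modes $\psi_i$, the bosonization formula [16] reads

$$\frac{\det Z}{\det'\Delta_0}=c\;\frac{\|\det\psi_i(w_j)\|^2}{e^{-2\pi\langle\xi+k\ell\rangle}\,|\vartheta(\xi+k\ell)|^2}.\tag{12}$$

Here $c$ is independent of $k$, and $\langle\xi\rangle={\rm Im}\,\xi\cdot({\rm Im}\,\tau_\Sigma)^{-1}{\rm Im}\,\xi$, with $\tau_\Sigma$ the period matrix.

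We normalise the bases of zero modes by the holomorphic condition

$$\det\psi^u_i(w_j)\,\det\psi^e_i(w_j)=\big(\det\psi^Q_i(w_j)\big)^2 .$$

This fixes the meaning of $\zeta$ in (2). Equation (12) then gives

$$q_\Sigma=4\pi\langle\ell\rangle-\log\left|\frac{\vartheta(\xi+\ell)\vartheta(\xi-\ell)}{\vartheta(\xi)^2}\right|^2 .$$

Write $C\cdot\Sigma=\sum m_id_i$ and $C'\cdot\Sigma=\sum m'_jd'_j$. Lift both divisors to the universal cover so that each has Abel-Jacobi image $\ell$. Let $\mathcal E=\prod E(d_i,d'_j)^{m_im'_j}$, where $E$ is the prime form.

On divisors of degree zero, the Green function of $\Sigma$ is $\log|E(d,d')|^2-2\pi\langle d-d'\rangle$. It follows that $I_\Sigma=\log|\mathcal E|^2+4\pi\langle\ell\rangle$. Subtracting, we obtain for all metrics

$$-\Theta_\Sigma=I_\Sigma+\log|\kappa|^2+\log\zeta,\qquad\kappa=\frac{\vartheta(\xi)^2}{\vartheta(\xi+\ell)\,\vartheta(\xi-\ell)\,\mathcal E}.\tag{13}$$

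For rational $\Sigma$ one sets $\vartheta=1$ and $E(d,d')=d-d'$.

## IV. Closed string threshold

The coupling of $F_Y$ to the zero modes of $C_4$ was studied in [2,17]. Here we need the massive modes. We sum them with a Green function, as was done for D3-brane thresholds in [18].

The Bianchi identity $dF_5=\frac1{8\pi^2}{\rm tr}(F\wedge F)\wedge\delta_S$ contains the source $\frac1{2\pi}F_Y\wedge j$, where $j=f\wedge\delta_S$. The current $j$ is exact because the flux is trivial in $B$. With $G$ the Green operator of $B$, the solution is

$$F_5=\tfrac1{2\pi}(1+*)\,F_Y\wedge\beta,\qquad\beta=d^\dagger Gj .$$

The independent half of $F_5$ has action $-\pi\int|F_5|^2$. This shifts $g_Y^{-2}$ by $\frac1{2\pi}\int|\beta|^2$, and hence shifts $\mathcal R$ by $4\pi(j,Gj)$.

Let $\Lambda_J$ denote contraction with $J$, and set $g_f=-4\pi\Lambda_JGj$. The Kähler identities give $dd^cg_f=j$. Since $J\wedge j=0$, we also have $*Gj=-\Lambda_JGj$. The exchange is therefore

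$$4\pi(j,Gj)=\int_Bg_f\wedge j .\tag{14}$$

On a nearby slice of constant $z$, the short-distance expansion of $G$ gives $g_f=f\log|z|^2$ plus a form that has a limit as $z\to0$. The transverse Laplace equation is conformally invariant, so the back-reaction of the brane does not change this. We may treat the metric on $B$ as smoothed at the string scale, and the result will not depend on the smoothing.

**Matching.** For branes separated by $z$, the exchange (14) behaves as $\log|z|^2\int f^2$. The loop of stretched strings of mass $m(z)$ gives $\log(m^2/\Lambda^2)\int f^2$. The coefficients agree, and by (B) the two are the same amplitude. The part not already contained in the loop is their difference. Thus $\mathcal R_{cl}(\Lambda)$ is the exchange evaluated at the separation where $m(z)=\Lambda$.

To find $m$, let $\Omega_A$ be the period of the holomorphic four-form around the fibre cycle that vanishes on $S$. On $S$ the fibre is $Y^2+a_1XY=X^3$, and the period of $dX/(2Y+a_1X)$ is $2\pi i/a_1$. We therefore normalise $\Omega_4$ so that $\Omega_A=1/a_1$ along $S$, regarded as a meromorphic three-form on $B$. We set

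$$e^{-K_{cs}}=\tfrac1{16}\int\Omega_4\wedge\bar\Omega_4=\int_B\tau_2|\Omega_A|^2,\qquad K=-2\log\mathcal V+K_{cs}.$$

The Einstein equations give $\det g_B=\mathcal Ve^{K_{cs}}\tau_2|\Omega_A|^2$ [19], and the string tension is $2\pi\tau_2^{-1/2}$. The dilaton cancels in the mass:

$$m^2=4\pi^2\,\mathcal V e^{K_{cs}}\,\hat m^2,\qquad\hat m^2=\frac{|\Omega_A(z\partial_z,v)|^2}{\|v\|^2},\tag{15}$$

where $v$ is any bivector tangent to $S$.

For closed $(1,1)$-forms $f_1,f_2$ on $S$ whose classes are trivial in $B$, define

$$\mathcal H(f_1,f_2)=\int_S\gamma_{f_1}\wedge f_2,\qquad\gamma_f=\lim_{z\to0}\big(g_f-f\log\hat m^2\big).\tag{16}$$

The matching condition then reads

$$\mathcal R_{cl}(\Lambda)=\mathcal H(f,f)+2\log\big(4\pi^2\mathcal Ve^{K_{cs}}\big)-4\log\Lambda .\tag{17}$$

The last term cancels the divergence of the loops.

**Evaluation.** The form $\mathcal H$ is symmetric. Indeed, the kernel of $\Lambda_JG$ is symmetric, and in the limit, displacing one copy of $S$ is equivalent to displacing the other in the opposite direction.

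On each slice $z\ne0$ we have $dd^cg_f=0$. By (15), $dd^c\log(\hat m^2/|z|^2)=c_1-\delta_\Sigma$. Hence $dd^c\gamma_f=f\wedge\omega$ with $\omega=\delta_\Sigma-c_1$, and

$$\mathcal H(f_1,dd^cu)=\int_Su\,f_1\wedge\omega .\tag{18}$$

Now let $f_1$ be a smooth average of the cycles $\{x=a\}-\{y=b\}$ over small discs around $a=b=0$. Let $f_2$ be such an average around $a=b=\infty$. Write $f=f_1+dd^cu_1=f_2+dd^cu_2$. Symmetry and (18) give

$$\mathcal H(f,f)=\mathcal H(f_1,f_2)+\int u_2\,f_1\wedge\omega+\int u_1\,f\wedge\omega .$$

As the discs shrink, $f_1\to\delta_C$, $u_1\to-\log\|s\|^2$ and $u_2\to-\log\|s'\|^2$. The last two terms therefore tend to $-I[\omega]=I[c_1]-I_\Sigma$.

By linearity, the first term is an average of pairings of curves, and it tends to the pairing of $C$ with $C'$. This needs regularising only at $p$ and $p'$. Fix normal vectors there by

$$\Omega_A(n_p,v_p)=\Omega_A(n_{p'},v_{p'})=1 .$$

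Let $C'_\epsilon$ be $C'$, displaced holomorphically by $\epsilon n_p$ and $\epsilon n_{p'}$ near these points, and interpolated smoothly to $C'$ elsewhere. With $dd^cg_C=\delta_C$ on $B$, define

$$\log|\mathsf H|^2=\lim_{\epsilon\to0}\Big(\int_{C'_\epsilon}g_C+2\log|\epsilon|^2\Big).\tag{19}$$

At the displaced points $\hat m^2=|\epsilon|^2/\|v\|^2$. Therefore $\mathcal H(f_1,f_2)\to\log|\mathsf H|^2-\log(\|v_p\|^2\|v_{p'}\|^2)$, and

$$\mathcal H(f,f)=\log|\mathsf H|^2+I_S-I_\Sigma .\tag{20}$$

Equation (19) is the archimedean height pairing of Beilinson and Bloch [20], regularised with tangent vectors in the way that is familiar for curves [21].

It does not depend on the choice of $g_C$, and hence not on the metric of $B$. Two choices differ by a harmonic form and by $\partial$- and $\bar\partial$-exact terms. The harmonic form integrates to zero because $C'$ is homologically trivial. The exact terms contribute only where $C'_\epsilon$ is not holomorphic, and that contribution is $O(\epsilon)$.

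Under our assumptions on $B$, a multiple of $C$ is rationally equivalent to zero [22]. Write $C=\sum_k{\rm div}\,\phi_k$, where the $\phi_k$ are rational functions on surfaces $W_k$ in general position with respect to $C'$. (If a multiple is needed, one takes a root at the end.) Choosing $g_C=\sum_k\log|\phi_k|^2\,\delta_{W_k}$ gives the algebraic expression

$$\mathsf H=\lim_{\epsilon\to0}\ \epsilon^2\prod_k\phi_k\big(W_k\cdot C'_\epsilon\big).\tag{21}$$

## V. Gauge coupling F-unification at one loop

We insert (11), (13), (17) and (20) into (6). The cutoff cancels, and so do the metric dependent integrals $I_S$ and $I_\Sigma$. What remains is

$$M_X^{12}=(2\pi)^{12}\,\mathcal V^2e^{2K_{cs}}\,\alpha_X^4\,|\mathcal A|^2\,\zeta ,$$

where

$$\boxed{\mathcal A=\frac{\mathsf H}{\mathcal E}\;\frac{\vartheta(\xi)^2}{\vartheta(\xi+\ell)\,\vartheta(\xi-\ell)}.}\tag{22}$$

With $M_{pl}^2=4\pi\mathcal V$, this is (2). The cancellation of $I_\Sigma$ is a non-trivial check. It works because the pole of $\Omega_A$ lies on the $\mathbf{10}$ curve with the order required by (4).

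A second check comes from supergravity. With ${\rm Re}\,\mathsf f_a=1/\alpha_a$ at tree level, the Kaplunovsky-Louis formula [23] for our combination is

$$\mathcal R=2\pi\,{\rm Re}\big(\mathsf f_Y-\mathsf f_w-\tfrac23\mathsf f_s\big)+12\log\frac{M_{pl}}\mu+2K+2\log\big(g_w^2g_s^2\big)+\log\zeta ,\tag{23}$$

where $g_w,g_s$ denote the $SU(2)$ and $SU(3)$ couplings. We did not use (23), yet (2) reproduces each of its non-holomorphic terms.

This also tests (B). An additional $\tau$-dependent coefficient of $t_8({\rm tr}F^2)^2$ would vary with $r$ at fixed complex structure, and would spoil the agreement.

The results are as follows.

- Relation (1) holds at the scale (2), up to higher loops and corrections that vanish at large volume. The scaling $M_X\propto M_{pl}\mathcal V^{-1/3}$ is the winding scale of [6], and its prefactor is now determined.

- Comparing (2) with (23) gives the holomorphic form of the relation, up to an imaginary constant:

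$$\mathsf f_Y-\mathsf f_w-\tfrac23\,\mathsf f_s=\frac1\pi\log\frac{\pi\mathcal A}{16}.\tag{24}$$

- Holomorphy and the axionic shift symmetries forbid any perturbative dependence of (24) on the Kähler moduli [6]. The large volume computation therefore fixes it up to terms exponentially small in those moduli. In the scheme where (23) is exact, we obtain to all loop orders

$$e^{\mathcal R(\mu)}=\pi^6\Big(\frac{M_{pl}}\mu\Big)^{12}\alpha_w^2(\mu)\,\alpha_s^2(\mu)\,e^{2K}\,|\mathcal A|^2\,\zeta(\mu).\tag{25}$$

  No mass or kinetic term of a field on the $\bar{\mathbf 5}$ curves appears explicitly.

- The one-loop values $M_X=2.1\cdot10^{16}$ GeV and $\alpha_X^{-1}=24$, with $M_{pl}=2.4\cdot10^{18}$ GeV, fix the volume of the base:

$$\mathcal V\simeq3.5\cdot10^5\,\big(e^{K_{cs}}|\mathcal A|\big)^{1/2}\,\zeta^{1/4}.\tag{26}$$

- If $L|_\Sigma$ is trivial, as it is for rational $\Sigma$, then $\zeta\le1$. To see this, use $\det Z=\frac1{n!}\int_{\Sigma^n}\|\det\psi_i(w_j)\|^2$. The integrands for $u^c$ and $e^c$ differ from that for $Q$ by reciprocal factors, so the Cauchy-Schwarz inequality applies. In this case (2) and (26) give upper bounds on $M_X$ and $\mathcal V$ that need no knowledge of any metric.

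**An example.** Take a smooth cubic surface $S={\rm dP}_6$ in $B=\mathbb P^3$, so that $a_1$ is a quartic. Every root is a difference of skew lines, and so is trivial in $B$. Placing the two lines at $x_0=x_1=0$ and $y_0=y_1=0$ gives

$$z=y_0P_0(x_0,x_1)+y_1P_1(x_0,x_1)+x_0R_0(y_0,y_1)+x_1R_1(y_0,y_1),$$

with binary quadrics $P_i,R_i$. The blow-down is $x=x_1/x_0$, $y=y_1/y_0$. In the coordinates $(x_0,x_1,y_0,y_1)$, the crossing points are

$$\hat p=\big(-R_0(0,1),\,0,\,0,\,P_1(1,0)\big),\qquad\hat p'=\big(0,\,-R_1(1,0),\,P_0(0,1),\,0\big).$$

We have $C={\rm div}\,\phi_1-{\rm div}\,\phi_2$, with $\phi_1=z/(x_0y_1^2)$ on the plane $x_1=0$ and $\phi_2=z/(y_0x_1^2)$ on the plane $y_1=0$. Up to signs, $\phi_1$ contributes three factors to (21).

1. The conic $x=\infty$ meets the first plane at the two roots of $R_1$. The product of the values of $\phi_1$ there is ${\rm Res}(R_0,R_1)/R_1(1,0)^2$, with Res the resultant.
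2. The conic $y=\infty$ meets that plane at $(0,0,0,1)$, where $\phi_1=R_0(0,1)$.
3. It also meets the plane at $p$. In the chart $y_1=1$ one finds there $\Omega_A=dx_0\,dx_1\,dy_0/a_1=dz\,dx\,d(1/y)/(P_1(1,0)\,a_1)$. The displaced value of $\phi_1$ is thus $\epsilon\,a_1(\hat p)/\big(P_1(1,0)^2R_0(0,1)\big)$.

The last two values enter with exponent $-1$. The contribution of $\phi_2$ follows by exchanging $x\leftrightarrow y$ and $P\leftrightarrow R$. Multiplying all factors,

$$\mathsf H=\pm\frac{{\rm Res}(P_0,P_1)\;{\rm Res}(R_0,R_1)}{a_1(\hat p)\,a_1(\hat p')}.\tag{27}$$

The poles that occur when $p$ or $p'$ approaches $\Sigma$ cancel against $\mathcal E$ in (22), as they must. The resultants vanish when the cubic becomes singular at a point of one of the two lines. This example illustrates the formula and is not meant as a realistic model.

## VI. Comments

The Kaluza-Klein threshold depends on the cutoff and on the metric, and so does the closed string exchange. Only their sum has physical meaning. The cutoff that local models must introduce is thus replaced by a definite global quantity, the height pairing of the hypercharge curve with itself.

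We have computed only the combination of couplings that fixes $M_X$. The second relation of [4], which ties the string coupling to the triplet mass, involves the $\bar{\mathbf5}$ towers and the $SU(5)$-preserving flux, and its one-loop form remains open. The quantities $K$ and $\zeta$ must still be computed in a given vacuum. Models with $b_3(B)\ne0$ or with extra massless $U(1)$ factors would in addition require the kinetic mixing studied in [17].
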